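\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\A{\mathcal A}
\def\U{\mathcal U}
\def\e{\varepsilon}

\begin{document}

\title[The complete spectrum for small Salem numbers]{The complete multifractal spectrum of Bernoulli convolutions associated with small Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda^{-1}$ be a Salem number in $(1,2)$ and let $\tau$ be the $L^q$ spectrum of the Bernoulli convolution $\nu_\lambda$. Feng established the multifractal formalism on $[\tau'(+\infty),\tau'(0+)]$. We determine the rest of the spectrum when $\lambda^{-1}<\sqrt2$: no interior point of the support has upper local dimension greater than $\tau'(0+)$. This gives the dimension of every level set and a formula for $\tau(q)$ when $q<0$. It also shows that the restriction of $\nu_\lambda$ to any interior interval obeys the formalism at every real $\alpha$. For every Salem number in $(1,2)$, we show that $\tau'(0)$ exists and is the local dimension at Lebesgue almost every point. The results extend to digits $0,\ldots,b$ with arbitrary weights, and for even $b$ our range of bases is optimal.
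\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Given $\lambda\in(1/2,1)$, the Bernoulli convolution $\nu_\lambda$ is the law of the series $\sum_{n\ge0}\pm\lambda^n$ with independent fair signs. Its support is an interval, and its fine structure reflects the arithmetic of $\lambda^{-1}$; see \cite{PSS}. A real algebraic integer greater than $1$ is a \emph{Pisot number} if its other conjugates lie in the open unit disc. It is a \emph{Salem number} if they lie in the closed disc and at least one lies on the circle. We are concerned with the points at which $\nu_\lambda$ is unusually thin in the Salem case.

Let $\mu$ be a finite measure with compact support in $\R$, and write $B_r(x)=[x-r,x+r]$. Put
$$
\Theta_\mu(q;r)=\sup\sum_i\mu(B_r(x_i))^q,\qquad
\tau_\mu(q)=\liminf_{r\to0}\frac{\log\Theta_\mu(q;r)}{\log r},
$$
where the balls are disjoint and centred in the support. The concave function $\tau_\mu$ is the \emph{$L^q$ spectrum}, and $\tau_\mu'(+\infty)$ stands for $\lim_{q\to+\infty}\tau_\mu(q)/q$. The \emph{local dimension} $d_\mu(x)$ is the limit of $\log\mu(B_r(x))/\log r$ as $r\to0$, and the \emph{upper local dimension} is the upper limit. Set $E_\mu(\alpha)=\{x:d_\mu(x)=\alpha\}$. The \emph{multifractal formalism} holds at $\alpha$ if
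\begin{equation}\label{mf}
\dim_HE_\mu(\alpha)=\tau_\mu^*(\alpha):=\inf_{q\in\R}\{\alpha q-\tau_\mu(q)\},
\end{equation}
with the convention $\dim_H\emptyset=-\infty$.

Feng \cite[Theorem 1.1]{F12} proved \eqref{mf} for $\mu=\nu_\lambda$ and $\alpha\in[\tau_\mu'(+\infty),\tau_\mu'(0+)]$ whenever $\lambda^{-1}$ is a Salem number in $(1,2)$. His theorem leaves open the level sets with $\alpha>\tau_\mu'(0+)$ and the values of $\tau_\mu$ at $q<0$. Our main result settles both for the Salem numbers below $\sqrt2$. There are infinitely many of these, since Salem numbers accumulate at the Pisot number $1.3247\ldots$ \cite{Sa}. They include Lehmer's number $1.1762\ldots$.

\begin{thm}\label{T1}
Let $\lambda^{-1}<\sqrt2$ be a Salem number. Write $\nu=\nu_\lambda$, $\tau=\tau_\nu$, $\alpha_0=\tau'(0+)$ and $\alpha_1=\log2/\log\lambda^{-1}$. Then $\alpha_0<\alpha_1$, and the following hold.
\begin{itemize}
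\item[(i)] Every interior point of the support has upper local dimension at most $\alpha_0$. The set $E_\nu(\alpha)$ is non-empty if and only if
$$\alpha\in[\tau'(+\infty),\alpha_0]\cup\{\alpha_1\},$$
and then $\dim_HE_\nu(\alpha)=\tau^*(\alpha)$.
\item[(ii)] $\tau(q)=\min\{\alpha_0q-1,\ \alpha_1q\}$ for all $q\le0$.
\item[(iii)] If $K$ is a non-degenerate compact interval in the interior of the support, then $\nu|_K$ satisfies \eqref{mf} for every $\alpha\in\R$.
\end{itemize}
\end{thm}

Thus the decreasing part of the dimension spectrum is absent, apart from the two endpoints of the support, which form $E_\nu(\alpha_1)$. For $\nu$ itself, \eqref{mf} fails exactly when $\alpha_0<\alpha<\alpha_1$, and $\tau$ has a phase transition at $q=-1/(\alpha_1-\alpha_0)$. One step in the proof needs no restriction on the size of the Salem number.

\begin{thm}\label{T2}
Let $\lambda^{-1}\in(1,2)$ be any Salem number. Then $\tau_{\nu_\lambda}$ is differentiable at $0$, and $d_{\nu_\lambda}(x)=\tau_{\nu_\lambda}'(0)$ for Lebesgue almost every $x$ in the support.
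\end{thm}

We now recall the earlier work. For Pisot parameters the weak separation condition of Lau and Ngai \cite{LN} holds, and $\nu_\lambda$ is described by products of finitely many matrices. This yields the formalism on the whole range for the restriction to a suitable interval \cite{F09,FL}, of which Theorem \ref{T1}(iii) is a Salem analogue. The outcome is different, however. For the golden ratio, for instance, the local dimensions fill all of $[\tau'(+\infty),\tau'(-\infty)]$ \cite{FO}. Feng and Sidorov \cite{FS} proved for Pisot parameters that the local dimension is Lebesgue almost everywhere constant, and conjectured that $\tau'(0)$ exists. Theorem \ref{T2} gives both statements for Salem parameters.

When $\lambda^{-1}$ is smaller than the golden ratio, it is also shown in \cite{FS} that the interior local dimensions stay away from $\alpha_1$. Further bounds are due to Baker \cite{B1} and to Hare and Hare \cite{HH}. These estimates do not identify the largest interior local dimension. The work of Shmerkin \cite{Sh} and of Barral and Feng \cite{BF} concerns $q\ge0$, and the recent study of Salem parameters by Cheng, Fang, Ma and Zhang \cite{CFMZ} concerns $q\geq1$.

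Both theorems are special cases of a result for more general digits.

\begin{thm}\label{T3}
Let $\beta$ be a Salem number and $b>\beta-1$ an integer. Let $\mu$ be the law of $\sum_{j\ge1}a_j\beta^{-j}$, where the $a_j$ are independent and take the values $0,\ldots,b$ with positive probabilities $p_0,\ldots,p_b$. Put
$$\ell=\frac b{\beta-1},\qquad \alpha_0=\tau_\mu'(0+),\qquad \alpha_1=-\frac{\log\min\{p_0,p_b\}}{\log\beta}.$$
\begin{itemize}
\item[(a)] $\tau_\mu$ is differentiable at $0$, and $d_\mu(x)=\alpha_0$ for Lebesgue almost every $x\in[0,\ell]$.
\item[(b)] Suppose that
\begin{equation}\label{small}
\beta<\max\left\{\sqrt{b+1},\ \lfloor b/2\rfloor+1\right\}.
\end{equation}
Then for every non-degenerate compact interval $K\subset(0,\ell)$,
\begin{equation}\label{unif}
\lim_{r\to0}\ \sup_{x\in K}\frac{\log\mu(B_r(x))}{\log r}=\alpha_0,
\end{equation}
and $\mu|_K$ satisfies \eqref{mf} for all $\alpha\in\R$. The local dimensions of $\mu$ at points of $(0,\ell)$ form the interval $[\tau_\mu'(+\infty),\alpha_0]$. Moreover, $\tau_\mu(q)=\min\{\alpha_0q-1,\alpha_1q\}$ for $q\le0$.
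\end{itemize}
\end{thm}

With $b=2$, part (b) applies to $\nu_\lambda*\nu_\lambda$ for every Salem number $\lambda^{-1}\in(1,2)$. For even $b$ and equal weights, condition \eqref{small} is necessary as well as sufficient for \eqref{unif}. For $b=1$ it cannot be relaxed beyond the golden ratio (Remark \ref{sharp}). We do not know whether Theorem \ref{T1} holds between $\sqrt2$ and the golden ratio.

Here is the idea of the proof. The partial sums of an expansion of $x$ lie in $\Z[\beta]$, and their conjugates at the roots of modulus one perform a walk in $\C^k$. We show that this walk can be steered at linear speed by choosing among the expansions. For typical $x$ the steering comes from a measure preserving exchange of two intervals whose mean conjugate displacement is non-zero; this mean is a form of the Sah--Arnoux--Fathi invariant \cite{A}. Together with a coarse-graining argument of the kind used for directed polymers \cite{CV,L}, it gives part (a). Under \eqref{small} we can steer from \emph{every} point, by writing it as a sum of two typical ones. For $b=1$ this uses the classical splitting into even and odd digits, as in \cite{EJK}. Finally, we steer the walk to a position in $\C^k$ and hold it there. For most positions the remainders of $x$ then behave like Lebesgue typical points, whatever $x$ is. A related averaging along the central directions of a Salem automorphism appears in the work of Lindenstrauss and Schmidt \cite{LS}.

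Section \ref{S2} contains preliminaries, and Section \ref{S3} the steering results. We prove Theorem \ref{T3}(a) in Section \ref{S4}. Theorem \ref{T3}(b) and the two theorems on $\nu_\lambda$ are proved in Section \ref{S5}.

\section{Preliminaries}\label{S2}

From now on $\beta,b,\mu$ are as in Theorem \ref{T3}, and $\tau=\tau_\mu$. Condition \eqref{small} is assumed only where stated. The letter $C$ denotes positive constants that depend only on $\beta$, $b$ and the weights, and may change from line to line. Further dependence is shown by subscripts. We write $|X|$ for the Lebesgue measure of $X\subset\R$.

\subsection{Words}
Let $\A=\{0,\ldots,b\}$, $I=[0,\ell]$ and $p_*=\min_ap_a$. For a word $u=u_1\cdots u_n$ of length $|u|=n$, put
$$[u]=\sum_{j=1}^nu_j\beta^{-j},\qquad S_u(x)=[u]+\beta^{-n}x .$$
Let $A_n=\{[u]:u\in\A^n\}$. For $\xi\in A_n$, let $P_n(\xi)$ be the sum of $p_{u_1}\cdots p_{u_n}$ over the words $u\in\A^n$ with $[u]=\xi$. We abbreviate $P(u)=P_{|u|}([u])$. Then
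\begin{equation}\label{basic}
p_*^{|u|}\le P(u)\le\mu(S_u(I)),\qquad P(uv)\ge P(u)P(v).
\end{equation}

Since $\beta<b+1$, we have $\ell>1$. Fix $\eta=(\ell-1)/4$ and $J=[\eta,\ell-\eta]$, so that $|J|>1$. For $0\le t\le\eta$, the intervals $S_a([t,\ell-t])$, $a\in\A$, have union $[t/\beta,\ell-t/\beta]$. Hence
\begin{equation}\label{cover}
\bigcup_{u\in\A^n}S_u(J)=[\beta^{-n}\eta,\ \ell-\beta^{-n}\eta]\supset J .
\end{equation}
In particular, a word $u$ with $x\in S_u(J)$ can be extended to any greater length while keeping this property.

\subsection{The lattice}
The number $\beta$ is a unit. Its conjugates are $\beta,\beta^{-1}$ and $k\ge1$ pairs $\omega_i,\overline{\omega_i}$ on the unit circle. The numbers $\omega_1,\ldots,\omega_k$ are multiplicatively independent \cite{Sa}. Indeed, a Galois automorphism taking $\omega_j$ to $\beta$ keeps the other $\omega_i$ on the circle, so $\prod_i\omega_i^{n_i}=1$ forces $n_j=0$.

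Let $\Lambda=\Z[\beta]$. For $\xi\in\Lambda$, let $\xi^*$ be the conjugate obtained from $\beta\mapsto\beta^{-1}$. Let $c(\xi)\in\C^k$ be the vector of conjugates obtained from $\beta\mapsto\omega_i$. With $R=\operatorname{diag}(\omega_1,\ldots,\omega_k)$ we have $c(\beta\xi)=Rc(\xi)$. For a word we write $c(u)=c([u])$. Thus
\begin{equation}\label{words}
c(uv)=c(u)+R^{-|u|}c(v),\qquad |c(u)|\le C|u|,\qquad 0\le[u]^*\le\ell\beta^{|u|+1}.
\end{equation}
The real inner product on $\C^k$ is denoted by $\langle\cdot,\cdot\rangle$.

\begin{lem}\label{lattice}
Let $X,Y$ be intervals and let $Z\subset\C^k$ be a ball of radius $\rho\ge1$. Let $\mathcal N$ be the number of $\xi\in\Lambda$ with $(\xi,\xi^*,c(\xi))\in X\times Y\times Z$.
\begin{itemize}
\item[(i)] $\mathcal N\le C(1+|X||Y|)\rho^{2k}$.
\item[(ii)] $\mathcal N\ge1$ if $|X|,|Y|,\rho\ge C$.
\item[(iii)] For fixed $|X|,|Y|>0$, the ratio $\mathcal N/(|X||Y|\rho^{2k})$ tends to a constant depending only on $\beta$ as $\rho\to\infty$, uniformly in the positions of $X,Y,Z$.
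\end{itemize}
\end{lem}

\begin{proof}
The triples $(\xi,\xi^*,c(\xi))$ form a lattice in $\R^2\times\C^k$, which gives (ii). It also gives (i), once we multiply by a power of $\beta$ to make $1\le|X|<\beta$. A non-trivial character of the quotient torus comes, through the trace form, from a non-zero element of $\mathbb Q(\beta)$. No conjugate of that element vanishes, so $\C^k$ is dense in the torus. Part (iii) is then the uniform density formula for cut-and-project sets \cite[\S7.2]{BG}.
\end{proof}

By (i) and \eqref{words},
\begin{equation}\label{An}
\#A_n\le C\beta^nn^{2k}.
\end{equation}

\subsection{Tilings}
A \emph{tiling} of an interval $Q$ is a family $\U$ of non-empty words such that the intervals $S_u(J)$, $u\in\U$, lie in $Q$, have disjoint interiors, and cover almost all of $Q$. A uniformly distributed point $y\in Q$ can then be written as $y=S_u(y')$, where $u\in\U$ is random and $y'$ is uniform in $J$ and independent of $u$. We call the tiling \emph{regular} if $|u|$ has a finite exponential moment.

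\begin{lem}\label{tiling}
Every non-degenerate interval $Q\subset I$ has a tiling with
$$\PP\big(|u|>\log_\beta(1/|Q|)+t\big)\le Ce^{-t/C}\qquad(t\ge0).$$
\end{lem}

\begin{proof}
Take the least $n$ with $\beta^{-n}\ell\le|Q|/4$. By \eqref{cover}, the midpoint of $Q$ lies in some $S_u(J)$ with $|u|=n$. This tile covers a proportion at least $\kappa=|J|/(4\beta\ell)$ of $Q$, and it leaves two intervals of length at least $|Q|/4$. Repeat the procedure in each of them. After $i$ rounds the uncovered proportion is at most $(1-\kappa)^i$, and the words used so far have length at most $\log_\beta(4^i\beta\ell/|Q|)$.
\end{proof}

\begin{lem}\label{walk}
Let $(\sigma_j,Z_j)_{j\ge1}$ be independent and identically distributed in $\{1,2,\ldots\}\times\C$, and suppose that $|Z_1|$ has a finite exponential moment. Let $|\omega|=1$, with $\omega$ not a root of unity, and put
$$\Sigma_N=\sum_{j=1}^N\omega^{\sigma_1+\cdots+\sigma_{j-1}}Z_j .$$
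Then $\E\Sigma_N$ is bounded. For each $\e>0$, $\PP(|\Sigma_N|>\e N)$ decays exponentially in $N$.
\end{lem}

\begin{proof}
Since $\omega^{\sigma_1}$ is unimodular and never equal to $1$, we have $\E\omega^{\sigma_1}\ne1$. Put $h=\E Z_1/(1-\E\omega^{\sigma_1})$ and $Z_j'=Z_j-h(1-\omega^{\sigma_j})$. Then $\E Z_j'=0$ and
$$\Sigma_N=h(1-\omega^{\sigma_1+\cdots+\sigma_N})+\sum_{j=1}^N\omega^{\sigma_1+\cdots+\sigma_{j-1}}Z_j'.$$
The last sum is a martingale. For small real $a$, the real and imaginary parts of its increments have conditional Laplace transforms at most $e^{O(a^2)}$. Chernoff's bound completes the proof.
\end{proof}

\section{Steering the conjugates on the unit circle}\label{S3}

For a unit vector $\theta\in\C^k$ and $y\in[\beta^{-m}\eta,\ell-\beta^{-m}\eta]$, define
$$\Phi_m(y,\theta)=\max\{\langle\theta,c(u)\rangle:\ u\in\A^m,\ y\in S_u(J)\}.$$

\begin{pro}\label{mean}
For each $\delta>0$,
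$$\frac1{|Q|}\int_Q\Phi_m(y,\theta)\,dy\longrightarrow+\infty\qquad(m\to\infty),$$
uniformly over unit vectors $\theta$ and intervals $Q\subset[\delta,\ell-\delta]$ with $|Q|\ge\delta$.
\end{pro}

\begin{proof}
\emph{Step 1. An exchange of two intervals.} We use a theorem of Feng \cite[Theorem 1.2]{F16}: if $1<\beta<b+1$ and $\beta$ is not a Pisot number, then the values at $\beta$ of the polynomials with coefficients in $\{0,\pm1,\ldots,\pm b\}$ are dense in $\R$. It gives words $u,u'$ of a common length $n$, and words $v,v'$ of a common length $n'$, with
$$\xi_2:=\beta^n([u']-[u])\in(0,\tfrac12),\qquad \zeta:=\beta^{n'}([v]-[v'])\in(0,\tfrac12\beta^{-n-k}).$$
Let $\xi_1=\beta^{n+j}\zeta$, where $j\in\{0,\ldots,k\}$, and put
$$\Delta=\big(\xi_1c(\xi_2)-\xi_2c(\xi_1)\big)/|J|.$$
The $i$-th coordinate of $\Delta$ vanishes only if $(\omega_i/\beta)^j$ takes one particular value, hence for at most one $j$. Fix $j$ so that no coordinate vanishes.

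Choose a word $w_0$ with $S_{w_0}(I)$ in the interior of $J$, and set
$$w=w_0v0^ju,\qquad w_1=w_0v'0^ju,\qquad w_2=w_0v0^ju'.$$
Then $S_w(y)=S_{w_1}(y+\xi_1)=S_{w_2}(y-\xi_2)$ for all $y$. Define $T:J\to J$ and a word $w(y)$ by
$$
(Ty,\,w(y))=\begin{cases}
(y+\xi_1,\ w_1)&\text{if }\eta\le y<\eta+\xi_2,\\
(y-\xi_2,\ w_2)&\text{if }\eta+\xi_2\le y<\eta+\xi_1+\xi_2,\\
(y,\ w)&\text{otherwise.}
\end{cases}
$$
The map $T$ preserves Lebesgue measure, and
\begin{equation}\label{exch}
S_w(y)=S_{w(y)}(Ty),\qquad \frac1{|J|}\int_Jc(y-Ty)\,dy=\Delta .
\end{equation}
Applying Lemma \ref{tiling} to the two components of $J\setminus S_w(J)$, we obtain a regular tiling $\U$ of $J$ that contains $w$.

\emph{Step 2. A random expansion.} Put $\psi(t)=\langle\theta,R^{-t}\Delta\rangle$, and let $y$ be uniform in $Q$. Using Lemma \ref{tiling} for $Q$, write $y=S_{u_0}(y_0)$. Given $y_{j-1}$, write $y_{j-1}=S_{u_j}(y_j')$ with $u_j\in\U$. Put $t_j=|u_0|+\cdots+|u_j|$ and
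$$
(y_j,\hat u_j)=\begin{cases}(Ty_j',\ w(y_j'))&\text{if }u_j=w\text{ and }\psi(t_j)>0,\\ (y_j',\ u_j)&\text{otherwise.}\end{cases}
$$
The choice between the two cases depends only on $u_0,\ldots,u_j$. By induction, both $y_j'$ and $y_j$ are uniform in $J$ and independent of $(u_0,\ldots,u_j)$. Hence $u_1,u_2,\ldots$ are independent, identically distributed, and independent of $u_0$.

The word $U_N=u_0\hat u_1\cdots\hat u_N$ has length $t_N$ and satisfies $y=S_{U_N}(y_N)$. Moreover,
$$c(U_N)=c(u_0)+\sum_{j=1}^NR^{-t_{j-1}}c(u_j)+\sum_{j=1}^NR^{-t_j}c(y_j'-y_j).$$
By Lemmas \ref{tiling} and \ref{walk}, the first two terms on the right have bounded expectation. So \eqref{exch} gives
$$\E\langle\theta,c(U_N)\rangle\ge\E\sum_{j=1}^N\mathbf 1_{\{u_j=w\}}\max\{\psi(t_j),0\}-C_\delta .$$
Since $|\psi|\le|\Delta|$, we have $2\max\{\psi,0\}\ge\psi+\psi^2/|\Delta|$. The right side is the constant
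$$\frac1{2|\Delta|}\sum_i|\theta_i\Delta_i|^2\ \ge\ \frac{\min_i|\Delta_i|^2}{2|\Delta|}$$
plus a linear combination, with bounded coefficients, of functions $t\mapsto\omega^t$. Here $\omega$ ranges over the numbers $\omega_i^{\pm1}$ and $\omega_i^{\pm1}\omega_l^{\pm1}$ different from $1$, and none of these is a root of unity. By Lemma \ref{walk}, each such function makes a bounded contribution to the expectation. Therefore
\begin{equation}\label{gain}
\E\langle\theta,c(U_N)\rangle\ge\kappa N-C_\delta,
\end{equation}
with $\kappa>0$ independent of $Q$ and $\theta$.

\emph{Step 3. Adjusting the length.} Take $N=\lfloor(m-m^{2/3})/\E|u_1|\rfloor$. By Chebyshev's inequality,
$$\E|t_N-m|\le C_\delta m^{2/3},\qquad \PP(t_N>m)\le C_\delta m^{-1/3}.$$
If $t_N\le m$, extend $U_N$ to length $m$ by \eqref{cover}. If $t_N>m$, use the trivial bounds in \eqref{words}. In both cases,
$$\Phi_m(y,\theta)\ge\langle\theta,c(U_N)\rangle-C|t_N-m|-Cm\mathbf 1_{\{t_N>m\}}.$$
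Taking expectations and using \eqref{gain} finishes the proof.
\end{proof}

We apply this through an elementary inequality. If $e,z\in\C^k$, $|z|\le M$ and $|e|\ge M^2>0$, then
\begin{equation}\label{lyap}
|e+z|\le|e|+\langle e/|e|,z\rangle+\tfrac12 .
\end{equation}

\begin{pro}\label{many}
There are constants $m,C,D$ with the following property. Let $z\in\C^k$, and let $s\ge C(1+|z|)$ be a multiple of $m$. Then at least $\beta^s/C$ numbers $\xi\in A_s$ satisfy
$$|c(\xi)-z|\le D\qquad\text{and}\qquad\xi+\beta^{-s}I\subset J.$$
\end{pro}

\begin{proof}
Call an interval \emph{admissible} if it lies in $[\eta/2,\ell-\eta/2]$ and its length is in $[\eta/4,\eta/2]$. Fix $m$ with $\beta^m\ge2$ such that the average of $\Phi_m(\cdot,\theta)$ over an admissible interval is always at least $1$. Let $M\ge1$ bound $|c(u)|$ for $u\in\A^m$.

Let $x$ be uniform in the interval $Q_0$ of length $\eta/2$ centred at $\ell/2$. We construct random words $U_j\in\A^{jm}$ and admissible intervals $Q_j$, starting from the empty word $U_0$. Given the choices made so far, $S_{U_j}^{-1}(x)$ will be uniform in $Q_j$.

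Put $e_j=c(U_j)-z$ and $\theta=-R^{jm}e_j/|e_j|$, taking any unit vector if $e_j=0$. Cut $Q_j$ into equal pieces with length in $\beta^{-m}[\eta/4,\eta/2]$, and let $Q'$ be the piece containing $S_{U_j}^{-1}(x)$. Choose a word $u\in\A^m$, depending only on $Q'$ and $\theta$, that realizes the maximum of $\Phi_m(\cdot,\theta)$ over $Q'$. The interval $Q_{j+1}=S_u^{-1}(Q')$ meets $J$, so it is admissible. Put $U_{j+1}=U_ju$.

We have $e_{j+1}=e_j+R^{-jm}c(u)$, and the conditional mean of $\langle\theta,c(u)\rangle$ is at least $1$. The increment $|e_{j+1}|-|e_j|$ has modulus at most $M$. By \eqref{lyap}, its conditional mean is at most $-1/2$ when $|e_j|\ge M^2$. With $a=1/(4M^2)$, the inequality $e^t\le1+t+t^2$ for $|t|\le1$ gives
$$\E\exp(a|e_{j+1}|)\le(1-a/4)\,\E\exp(a|e_j|)+2 .$$
Hence $\E\exp(a|e_j|)\le1+8/a$ for $j\ge4|z|$. For a suitable constant $D$ we then have $\PP(|e_j|\le D)\ge1/2$.

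Since $x\in[U_j]+\beta^{-jm}I$, each value of $[U_j]$ has probability at most $C\beta^{-jm}$. For large $j$ this interval lies in $J$. The proposition follows with $s=jm$.
\end{proof}

The next result is the only place where \eqref{small} is used.

\begin{pro}\label{every}
Assume \eqref{small}. There are constants $C,D$ such that for all $x\in J$, $z\in\C^k$ and $s\ge C(1+|z|)$, some $u\in\A^s$ satisfies $x\in S_u(J)$ and $|c(u)-z|\le D$.
\end{pro}

\begin{proof}
We first find $m$ such that
\begin{equation}\label{allx}
\Phi_m(x,\theta)\ge1\qquad\text{for all }x\in J\text{ and all unit vectors }\theta .
\end{equation}
To do so we split the system into two, whose objects are marked by one and two primes.

If $\beta<\lfloor b/2\rfloor+1$, use base $\beta$ with largest digits $\lfloor b/2\rfloor$ and $\lceil b/2\rceil$, and put $\rho=1$. Words $u',u''$ of length $n$ are combined into a word $u$ by adding their digits.

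If $\beta^2<b+1$, use two copies of the system with base $\beta^2$ and largest digit $b$, and put $\rho=\beta$. Now $u$ has the digits of $u'$ at its even places and those of $u''$ at its odd places. The base $\beta^2$ is a Salem number with unimodular conjugates $\omega_i^{\pm2}$, and its map $c$ is the restriction of ours.

In both cases Proposition \ref{mean} applies to the two systems. Also $I=I'+\rho I''$ and $[u]=[u']+\rho[u'']$, with each word evaluated in its own base. Thus $c(u)=c([u'])+\widetilde Rc([u''])$, where $\widetilde R$ is the identity in the first case and $R$ in the second.

Write $x\in J$ as $y'+\rho y''$, with $y'$ and $y''$ dividing $I'$ and $I''$ in the same ratio as $x$ divides $I$. There is $\delta>0$, independent of $x$, such that for $|t|\le\delta$ the points $y'+\rho t$ and $y''-t$ are at distance at least $\delta$ from the ends of $I'$ and $I''$. By Proposition \ref{mean}, the average over $|t|\le\delta$ of
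$$\Phi_n'(y'+\rho t,\theta)+\Phi_n''(y''-t,\widetilde R^{-1}\theta)$$
tends to infinity with $n$, uniformly in $x$ and $\theta$. Choose $t$ where this sum is at least its average, and combine the two maximizing words. We get a word $u$ with $x\in S_u(J'+\rho J'')$ and with $\langle\theta,c(u)\rangle$ as large as we please.

The interval $J'+\rho J''$ is a compact subset of $(0,\ell)$. By \eqref{cover}, a fixed number of further digits brings the remainder into $J$, at a bounded cost. This proves \eqref{allx}.

Now let $M\geq1$ bound $|c(u)|$ for $|u|\le m$. Start with a word $U$ of length $s-m\lfloor s/m\rfloor$ with $x\in S_U(J)$. Repeatedly append the block given by \eqref{allx} for the point $S_U^{-1}(x)$ and the direction $-R^{|U|}e/|e|$, where $e=c(U)-z$ (any direction if $e=0$). By \eqref{lyap}, each block lowers $|e|$ by at least $1/2$ while $|e|\ge M^2$. Once $|e|\le M^2+M$, this bound persists. So we may take $D=M^2+M$.
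\end{proof}

\section{The local dimension at Lebesgue typical points}\label{S4}

For $y\in J$ let
$$F_n(y)=\max\{\log P(u):\ u\in\A^n,\ y\in S_u(J)\},$$
and put
$$g=\limsup_{n\to\infty}\frac1{n|J|}\int_JF_n(y)\,dy\ \in[\log p_*,0].$$
We shall prove that $\tau'(0)=-g/\log\beta$.

\subsection{The lower bound}

\begin{pro}\label{typ}
For each $\e>0$ there is $\kappa>0$ such that the following holds for all large $n$. Outside a set of measure at most $e^{-\kappa n}$, every $y\in I$ lies in $S_u(J)$ for some $u\in\A^n$ with
$$\log P(u)\ge(g-\e)n\qquad\text{and}\qquad|c(u)|\le\e n .$$
\end{pro}

\begin{proof}
For a regular tiling $\U$ of $J$, put $g_\U=\E\log P(u)/\E|u|$. We first prove the statement with $g_\U$ in place of $g$.

Let $y$ be uniform in $I$. Apply Lemma \ref{tiling} to $I$, and then apply $\U$ repeatedly. This gives $y\in S_{u_0u_1\cdots u_N}(J)$, with $u_1,u_2,\ldots$ independent and identically distributed. Let $\delta>0$ and $N=\lfloor(1-\delta)n/\E|u_1|\rfloor$. By Cram\'er's theorem and Lemmas \ref{tiling} and \ref{walk}, outside an event of exponentially small probability we have
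$$|u_0|\le\delta n/2,\qquad(1-2\delta)n\le|u_0u_1\cdots u_N|\le n,$$
$$\sum_{j=1}^N\log P(u_j)\ge(g_\U-\delta)n,\qquad|c(u_1\cdots u_N)|\le\delta n .$$
Extend the word to length $n$. By \eqref{basic} and \eqref{words}, the result satisfies $\log P(u)\ge(g_\U-C\delta)n$ and $|c(u)|\le C\delta n$. This proves the claim, and it also shows that
\begin{equation}\label{gU}
g_\U\le g .
\end{equation}

It remains to find regular tilings with $g_\U$ close to $g$. Fix $m\geq2$. By \eqref{An}, the endpoints of the intervals $S_v(J)$, $v\in\A^m$, cut $J$ into at most $C\beta^mm^{2k}$ intervals $Q$. In the interior of each $Q$, the value $F_m$ is attained by a single word $v_Q$. Tile $S_{v_Q}^{-1}(Q)$ by Lemma \ref{tiling} and prefix the resulting words by $v_Q$. Together these words form a regular tiling $\U$ of $J$. By concavity of the logarithm,
$$0\le\E|u|-m\le C+\sum_Q\frac{|Q|}{|J|}\log_\beta\frac1{\beta^m|Q|}\le C\log m .$$
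Hence \eqref{basic} gives
$$g_\U\ge\frac1{m|J|}\int_JF_m(y)\,dy-\frac{C\log m}m .$$
The upper limit of the right side is $g$.
\end{proof}

The functions $F_n/n$ are uniformly bounded, and their means have upper limit $g$. Proposition \ref{typ} therefore forces
\begin{equation}\label{inprob}
\big|\{y\in J:F_n(y)\ge(g+\e)n\}\big|\longrightarrow0\qquad\text{for every }\e>0 .
\end{equation}

\begin{rem}\label{strict}
If the weights are equal, then $g>-\log(b+1)$. Indeed, by \eqref{An}, two different words of the same length have the same value. After adding a common prefix, we get a word $u$ with $S_u(J)\subset J$ and $P(u)\ge2(b+1)^{-|u|}$. Apply \eqref{gU} to a regular tiling that contains $u$.
\end{rem}

\subsection{The upper bound}
We upgrade \eqref{inprob} to an exponential estimate. Fix $\delta>0$, and define
$$H_n=\{\xi\in A_n:\ P_n(\xi)\ge e^{(g+\delta)n}\},$$
$$\Xi(M,\rho)=\{\zeta\in\Lambda:\ |\zeta|\le M,\ |\zeta^*|\le M,\ |c(\zeta)|\le\rho\}.$$

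\begin{lem}\label{thick}
For each fixed $M\geq1$, the measure of
$$Z_n=H_n+\Xi(M,Mn)+\beta^{-n}[-M,M]$$
tends to $0$ as $n\to\infty$.
\end{lem}

\begin{proof}
Let $\e>0$ be small in terms of $\delta$. The set $Z_n$ is covered by a bounded number of translates of
$$Z=H_n+\Xi(2M,\e n)+\beta^{-n}J,$$
so it is enough to show that $|Z|\to0$. With the constants of Proposition \ref{many}, let $s$ be the least multiple of $m$ with $s\ge C(1+\e n)$. For small $\e$ and large $n$,
$$p_*^se^{(g+\delta)n}\ge e^{(g+\delta/2)(n+s)}.$$
Put
$$G=\{x\in J:F_{n+s}(x)\ge(g+\delta/2)(n+s)\},$$
$$\Gamma=\{\gamma\in\Lambda:\ |\gamma^*|\le(\beta\ell+2M)\beta^s,\ |c(\gamma)|\le D\}.$$

Let $t=\xi+\zeta+\beta^{-n}y\in Z$, where $\xi\in H_n$, $\zeta\in\Xi(2M,\e n)$ and $y\in J$. Proposition \ref{many}, applied with $z=c(\beta^{-s}\zeta)$, gives at least $\beta^s/C$ numbers $\xi'\in A_s$. For each of them, $\gamma=\xi'-\beta^{-s}\zeta$ belongs to $\Gamma$. By \eqref{basic},
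$$\gamma+\beta^{-s}t=\xi'+\beta^{-s}\xi+\beta^{-s-n}y\in G .$$
Integrating over $t\in Z$, we obtain
$$\frac{\beta^s}C|Z|\le\sum_{\gamma\in\Gamma}\int_Z\mathbf 1_G(\gamma+\beta^{-s}t)\,dt=\beta^s\int_G\#\{\gamma\in\Gamma:x\in\gamma+\beta^{-s}Z\}\,dx .$$
The set $Z$ has diameter at most $C_M$, so the last integrand is at most $C_M$ by Lemma \ref{lattice}(i). Hence $|Z|\le C_M|G|$, which tends to $0$ by \eqref{inprob}.
\end{proof}

\begin{pro}\label{ld}
There is $n$ such that, for all large $r$ and $N=rn$,
$$\#\{\xi\in A_N:\ P_N(\xi)\ge e^{(g+3\delta)N}\}\le\beta^Ne^{-r}.$$
\end{pro}

\begin{proof}
We may assume $g+3\delta<0$, since otherwise the set is empty. Let $\xi$ belong to it. The constants $C$ below do not depend on $n$ or $r$.

The number $P_N(\xi)$ is the sum of $\prod_jP_n(\xi_j)$ over the decompositions
$$\xi=\sum_{j=1}^r\beta^{-(j-1)n}\xi_j,\qquad\xi_j\in A_n .$$
Given $\xi$ and $\xi_1,\ldots,\xi_{j-1}$, the number $\xi_j$ lies in an interval of length $\ell\beta^{-n}$. By Lemma \ref{lattice}(i) it has at most $Cn^{2k}$ possible values, and this is less than $e^{\delta n}$ for large $n$. So some decomposition satisfies $\prod_jP_n(\xi_j)\ge e^{(g+2\delta)N}$. Since $P_n\le1$, at least $\vartheta r$ of its terms lie in $H_n$, where $\vartheta=\delta/|g|$.

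Let $x_j=\sum_{i\le j}\beta^{-(i-1)n}\xi_i$, and let $z_j$ be a point of the grid $n\Z^{2k}\subset\C^k$ nearest to $c(x_j)$. Then $z_0=0$ and $|z_j-z_{j-1}|\le Cn$, so there are at most $C^r$ possible sequences $(z_j)$. Put $\zeta_0=0$. For $j\ge1$, use Lemma \ref{lattice}(ii) to choose $\zeta_j\in\Xi(C,Cn)$ with
$$|c(x_j+\beta^{-jn}\zeta_j)-z_j|\le C .$$
Set $\xi_j'=\xi_j-\zeta_{j-1}+\beta^{-n}\zeta_j$. Then
\begin{equation}\label{recon}
\xi=\sum_{j=1}^r\beta^{-(j-1)n}\xi_j'-\beta^{-N}\zeta_r ,
\end{equation}
and
$$|\xi_j'|\le C,\qquad|(\xi_j')^*|\le C\beta^n,\qquad|c(\xi_j')-R^{(j-1)n}(z_j-z_{j-1})|\le C .$$

Fix the sequence $(z_j)$. By Lemma \ref{lattice}(i), each interval of length $\beta^{-n}$ contains at most $C$ candidates for $\xi_j'$. So there are at most $C\beta^n$ candidates in all. If $\xi_j\in H_n$, then $\xi_j'+\beta^{-n}[0,1]\subset Z_n$, where $Z_n$ is the set of Lemma \ref{thick} for a suitable constant $M$. In that case there are at most $C\beta^n|Z_n|$ candidates.

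There are at most $2^r$ choices for the set of $j$ with $\xi_j\in H_n$, and at most $Cn^{2k}$ choices for $\zeta_r$. By \eqref{recon}, for large $n$ the number of $\xi$ is at most
$$Cn^{2k}\,\beta^N\big(C|Z_n|^\vartheta\big)^r .$$
By Lemma \ref{thick} we can fix $n$ with $C|Z_n|^\vartheta\le e^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(a)]
Since the support of $\mu$ is an interval, $\tau(0)=-1$.

Let $0<q\le1$, let $n$ and $N$ be as in Proposition \ref{ld}, and let $\beta^{-N-n}<\rho\le\beta^{-N}$. The mass of a ball is at most the sum of $P_N(\xi)$ over those $\xi$ for which $\xi+\beta^{-N}I$ meets the ball. Each such interval meets at most $C_n$ disjoint balls of radius $\rho$. By subadditivity of $t\mapsto t^q$ and \eqref{An},
$$\Theta_\mu(q;\rho)\le C_n\sum_{\xi\in A_N}P_N(\xi)^q\le C_n\beta^N\big(N^{2k}e^{q(g+3\delta)N}+e^{-N/n}\big).$$
For small $q$ this gives $\tau(q)\ge-1-q(g+3\delta)/\log\beta$. Letting $\delta\to0$, we get $\tau'(0+)\ge-g/\log\beta$.

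Now let $q<0$. Given a small $\rho$, take the least $n$ with $\ell\beta^{-n}\le\rho/2$. Every ball $B_\rho(x)$ with $x\in I$ has mass at least $p_*^n$. Its mass is at least $e^{(g-\e)n}$, unless $B_{\rho/2}(x)\cap I$ lies in the exceptional set of Proposition \ref{typ}. A disjoint family contains at most $C\beta^ne^{-\kappa n}$ balls of the latter kind. Thus
$$\Theta_\mu(q;\rho)\le C\beta^n\big(e^{q(g-\e)n}+e^{-\kappa n}p_*^{qn}\big).$$
For small $|q|$ this gives $\tau(q)\ge-1-q(g-\e)/\log\beta$. Hence $\tau'(0-)\le-g/\log\beta$. By concavity,
\begin{equation}\label{ag}
\tau'(0)=\alpha_0=-g/\log\beta .
\end{equation}

By Proposition \ref{typ} and the Borel--Cantelli lemma, the upper local dimension is at most $\alpha_0$ almost everywhere. Conversely, given $\alpha<\alpha_0$, choose $q>0$ with $1+\tau(q)-\alpha q>0$. Since $\int_I\mu(B_\rho(x))^q\,dx\le3\rho\,\Theta_\mu(q;\rho)$, we have
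$$\big|\{x\in I:\mu(B_\rho(x))\ge\rho^\alpha\}\big|\le\rho^{1+\tau(q)-\alpha q-o(1)}.$$
The Borel--Cantelli lemma along $\rho=2^{-n}$ finishes the proof.
\end{proof}

\section{The local dimensions at interior points}\label{S5}

Under \eqref{small}, the typical lower bound holds at every point of $J$.

\begin{pro}\label{ens}
If \eqref{small} holds, then
$$\liminf_{N\to\infty}\ \frac1N\inf_{x\in J}F_N(x)\ge g .$$
\end{pro}

\begin{proof}
Let $0<\e<1$. The constants $C$ below do not depend on $\e$, $n$ or $x$. Call a word $u\in\A^n$ \emph{good} if $\log P(u)\ge(g-\e)n$ and $|c(u)|\le\e n$. Let $B$ be the set of points of $J$ that lie in no $S_u(J)$ with $u$ good. It is a finite union of non-degenerate intervals. By Proposition \ref{typ}, we can fix $n\ge1/\e$ with $|B|\le\e$.

Let $D$ be as in Proposition \ref{every}. That proposition has the following consequence:
\begin{itemize}
\item[($*$)] If $x\in S_U(J)$, $z\in\C^k$ and $s\ge C(1+|c(U)-z|)$, then $U$ has an extension $U'$ by $s$ digits with $x\in S_{U'}(J)$ and $|c(U')-z|\le D$.
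\end{itemize}
Fix $s\le C\e n$ large enough for ($*$) to apply whenever $|c(U)-z|\le D+\e n$, and put $L=n+s$.

\emph{Step 1. Choosing a position.} Let $x\in J$, and let $\Omega\subset\C^k$ be the ball of radius $\rho$ about $0$. For $t\in\N$, let $\Omega_t$ be the set of $z\in\Omega$ for which some $\xi\in A_t$ satisfies
$$|c(\xi)-z|\le D\qquad\text{and}\qquad\beta^t(x-\xi)\in B .$$
For such a $\xi$, the element $\zeta=\beta^t\xi$ of $\Lambda$ satisfies
$$\zeta\in\beta^tx-B,\qquad0\le\zeta^*\le\beta\ell,\qquad|c(\zeta)|\le\rho+D .$$
Apply Lemma \ref{lattice}(iii) to each component of $B$. It shows that we can fix $\rho$, independently of $x$ and $t$, so that there are at most $C\e\rho^{2k}$ such elements. Consequently
$$\operatorname{vol}(\Omega_t)\le C\e\operatorname{vol}(\Omega)\qquad\text{for all }t .$$

Fix $t_0$ large enough for ($*$) to apply, with $t_0$ digits, to the empty word and every $z\in\Omega$. For large $N$, put $r=\lfloor(N-t_0)/L\rfloor$ and $t_j=t_0+jL$. By averaging, some $z\in\Omega$ belongs to $\Omega_{t_j}$ for at most $C\e r$ indices $0\le j<r$. Fix this $z$.

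\emph{Step 2. Staying near that position.} We construct words $U_j$ of length $t_j$ with $x\in S_{U_j}(J)$ and $|c(U_j)-z|\le D$. The word $U_0$ is given by ($*$).

Suppose that $z\notin\Omega_{t_j}$. Then $S_{U_j}^{-1}(x)\notin B$, so there is a good word $u$ with $x\in S_{U_ju}(J)$. We have $|c(U_ju)-z|\le D+\e n$. Extending $U_ju$ by $s$ digits with ($*$) gives $U_{j+1}$, and
$$P(U_{j+1})\ge e^{(g-\e)n}p_*^sP(U_j).$$
If $z\in\Omega_{t_j}$, extend $U_j$ by $L$ digits with ($*$). Then $P(U_{j+1})\ge p_*^LP(U_j)$.

Finally, extend $U_r$ to length $N$. Since $g-\e<0$, we obtain
$$F_N(x)\ge r(g-\e)n+(t_0+L+rs+C\e rL)\log p_*\ge(g-C\e)N$$
for all $N$ beyond a threshold independent of $x$.
\end{proof}

For the increasing part of the spectrum we quote Feng's theorem in a local form.

\begin{thm}[Feng \cite{F12}]\label{Feng}
Let $V\subset I$ be a non-empty open interval and let $\alpha\in[\tau'(+\infty),\tau'(0+)]$. Then $E_\mu(\alpha)\cap V$ is non-empty and has Hausdorff dimension $\tau^*(\alpha)$.
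\end{thm}

Our system satisfies the asymptotically weak separation condition by \cite[\S3.1]{F12}, and \cite[Theorem 1.3]{F12} is this statement without the intersection with $V$. Its proof \cite[\S2]{F12} constructs the required subsets of $E_\mu(\alpha)$ inside $B_1(x_0)$, for an arbitrary $x_0$ with $\mu(B_{1/2}(x_0))>0$. Dilating $\mu$ by a large power of $\beta$ gives the local form.

\begin{proof}[Proof of Theorem \ref{T3}(b)]
By \eqref{cover}, $K$ is covered by the intervals $S_u(J)$ of some fixed level. So Proposition \ref{ens}, together with \eqref{basic} and \eqref{ag}, gives for each $\e>0$
\begin{equation}\label{low}
\mu(B_r(x))\ge C_{K,\e}^{-1}\,r^{\alpha_0+\e}\qquad(x\in K,\ 0<r\le1).
\end{equation}
Combined with part (a), this proves \eqref{unif}.

No local dimension is smaller than $\tau'(+\infty)$, because $\mu(B_r(x))^q\le\Theta_\mu(q;r)$ for $x\in I$. By \eqref{low} and Theorem \ref{Feng}, the local dimensions in $(0,\ell)$ therefore form the interval $[\tau'(+\infty),\alpha_0]$.

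\emph{The restriction to $K$.} Write $\tau_K=\tau_{\mu|_K}$. The measure $\mu|_K$ is at most $\mu$. It is at least a constant multiple of $\mu\circ S_u^{-1}$ for any $u$ with $S_u(I)\subset K$. Hence $\tau_K=\tau$ on $[0,\infty)$.

For $x\in K$ and $r\le|K|$, the set $B_r(x)\cap K$ contains a ball of radius $r/2$. So \eqref{low} holds for $\mu|_K$ as well, and $\tau_K(q)\ge\alpha_0q-1$ for $q\le0$. Concavity gives the opposite inequality.

It follows that $\tau_K^*=\tau^*$ on $[\tau'(+\infty),\alpha_0]$, where both infima may be taken over $q\ge0$. Outside this interval $\tau_K^*=-\infty$ and the level sets of $\mu|_K$ are empty. Inside it, Theorem \ref{Feng} applies to the interior of $K$. Thus \eqref{mf} holds for $\mu|_K$ at every $\alpha$.

\emph{The spectrum at $q\le0$.} For $t<1/\beta$ we have $\mu([0,t])=p_0\mu([0,\beta t])$. So $d_\mu(0)=d_0:=-\log p_0/\log\beta$, and similarly $d_\mu(\ell)=-\log p_b/\log\beta$. The balls at the two endpoints give $\tau(q)\le\alpha_1q$, and concavity gives $\tau(q)\le\alpha_0q-1$.

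For the converse, consider disjoint balls $B_r(x)$ with $0\le x\le\ell/2$ and $r\le1/2$. For each one, let $j\ge0$ be the largest integer with $\beta^jx\le\ell/2$ and $\beta^jr\le1$. Then either $\beta^jx\in[\ell/(2\beta),\ell/2]$ or $\beta^jr>1/\beta$. In both cases, self-similarity and \eqref{low} give
$$\mu(B_r(x))\ge p_0^j\,\mu\big(B_{\beta^jr}(\beta^jx)\big)\ge C_\e^{-1}\beta^{-jd_0}(\beta^jr)^{\alpha_0+\e}.$$
At most $C/(\beta^jr)$ of the balls have a given $j$. The sum of the $q$-th powers of their masses is therefore at most
\begin{align*}
&C_{\e,q}\sum_{0\le j\le\log_\beta(1/r)}\beta^{-jqd_0}(\beta^jr)^{q(\alpha_0+\e)-1}\\
&\qquad\le C_{\e,q}\log(1/r)\,\max\{r^{q(\alpha_0+\e)-1},\ r^{qd_0}\}.
\end{align*}
The balls with $x\ge\ell/2$ are treated symmetrically. Letting $\e\to0$, we get $\tau(q)\ge\min\{\alpha_0q-1,\alpha_1q\}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
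The measure $\nu_\lambda$ is an affine image of $\mu$ for $\beta=\lambda^{-1}$, $b=1$ and $p_0=p_1=1/2$. Theorem \ref{T2} is then Theorem \ref{T3}(a).

For $b=1$, condition \eqref{small} reads $\beta<\sqrt2$. Remark \ref{strict} and \eqref{ag} give $\alpha_0<\alpha_1$. So $E_\nu(\alpha_1)$ consists of the two endpoints, and the formula for $\tau$ on $q\le0$ gives $\tau^*(\alpha_1)=0$. The remaining assertions of Theorem \ref{T1} follow from Theorems \ref{T3}(b) and \ref{Feng}.
\end{proof}

\begin{rem}\label{sharp}
Take equal weights. By Remark \ref{strict}, $\alpha_0<\alpha_1=\log(b+1)/\log\beta$.

If $b$ is even and \eqref{small} fails, then $\beta>b/2+1$, since $\beta$ is irrational. The fixed point $\ell/2$ of $S_{b/2}$ then lies in no other $S_a(I)$. Its local dimension is $\alpha_1$, so \eqref{unif} fails for every $K$ containing it. The threshold $b/2+1$ is the generalised golden ratio of \cite{B2}.

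If $b=1$ and $\beta>(1+\sqrt5)/2$, the same argument applies to the orbit $\{1/(\beta^2-1),\ \beta/(\beta^2-1)\}$, which avoids $S_0(I)\cap S_1(I)$.
\end{rem}

Two questions about $\nu_\lambda$ remain open.
\begin{itemize}
\item[(i)] Does Theorem \ref{T1} hold for all Salem numbers below $(1+\sqrt5)/2$? By the proof above, it would be enough to establish \eqref{allx} for these bases.
\item[(ii)] For larger Salem numbers in $(1,2)$, is there at least one interval $K$ on which \eqref{unif} holds?
\end{itemize}

\end{document}
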